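\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\go}{\mathring{\gamma}}

\begin{document}

\title{Convergence of any-order mass, angular-momentum, dipole and radiative perturbations on the Schwarzschild background spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakamura's any-order solutions for the mass, angular-momentum and dipole perturbations of the Schwarzschild spacetime are formal: their nonlinear sources are not evaluated and the series is not summed. For the vacuum Einstein equations, we construct all multipoles at all orders in a double-null gauge and prove that the series converges to an exact solution for small amplitude. The characteristic data may have arbitrary smooth profiles in the null directions and need to be analytic only in the angles. This covers all smooth data with finitely many multipoles. Convergence holds on any compact characteristic rectangle, also across the horizon. For incoming pulses of finite duration it holds up to future null infinity, over any finite range of retarded time. In particular, the mass, angular-momentum and dipole series converge. In the Regge--Wheeler gauge, by contrast, the metric series has zero radius of convergence for generic smooth data with $l\le 2$.
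\end{abstract}

\section{Introduction}
\label{sec:intro}

Gravitational-wave astronomy has made the nonlinear orders of black hole perturbation theory a practical matter. Second-order perturbations enter the waveforms of extreme-mass-ratio inspirals~\cite{SPW}, and the wave couplings of a Schwarzschild black hole have recently been computed through fourth order~\cite{ChenXie}. It is natural to ask whether this expansion, continued to all orders, adds up to a solution of the Einstein equations.

The linear theory goes back to Regge and Wheeler~\cite{RW} and Zerilli~\cite{Zerilli}, and Gerlach and Sengupta~\cite{GS} gave it a covariant gauge-invariant form. Schemes for arbitrary order are developed in Refs.~\cite{Brizuela,Rostworowski,NT,ChenXie}. The monopole ($l=0$) and dipole ($l=1$) modes require special care. Nakamura proposed to treat them with singular harmonics~\cite{N2021a}. Combining this proposal with his higher-order framework~\cite{N2014}, he expressed the mass, angular-momentum and dipole perturbations of any order in terms of an effective source~\cite{N2021b}. These solutions are formal in two respects. The source, which contains all multipoles of the lower orders, is neither evaluated nor estimated, and the sum over the orders is not considered.

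Much less is known about this sum. Smooth dependence on parameters shows that perturbation series are asymptotic~\cite{DS,Rendall1}, but it does not give convergence; see Ref.~\cite{Rendall2} for an early discussion. Particular stationary metrics have been recovered by summation~\cite{DL}. Cauchy--Kovalevskaya methods apply to characteristic data that are analytic in all variables~\cite{CN}, which excludes a wave pulse of finite duration. We know of no convergence theorem for such pulses on a black hole background.

In this article we prove one for the vacuum equations, with no symmetry assumption and without the proposal of Ref.~\cite{N2021a}. In a double-null gauge, the series converges to an exact solution whenever the data are analytic in the angles and the amplitude is small (Theorem~\ref{thm:main}). The mass, angular momentum and dipole of each order are quadratures of explicit lower-order terms, and their series converge up to null infinity (Corollary~\ref{cor:low}). The gauge is essential: for generic data with finitely many multipoles, the same solution has a divergent series in the Regge--Wheeler gauge (Theorem~\ref{thm:div}).

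The reason for convergence is that, in a double-null gauge, the nonlinear terms contain only angular derivatives. Addition of angular momenta bounds the cost of these derivatives, and one integration in a null direction pays for it. The tools are known. We use the energy estimates for Bianchi pairs~\cite{Chr,Luk}, radial weights like those of Refs.~\cite{DHRscat,LiZhu}, and a shrinking width of analyticity as in the abstract Cauchy--Kovalevskaya theorem~\cite{Nirenberg}. Luk and Rodnianski~\cite{LR} have already used angular regularity to compensate for roughness in the null directions, in order to construct impulsive waves.

Section~\ref{sec:review} recalls the Einstein equations in the double-null gauge. Section~\ref{sec:orders} constructs the perturbations order by order, and Sec.~\ref{sec:sum} sums them. Section~\ref{sec:div} treats the Regge--Wheeler gauge, and Sec.~\ref{sec:summary} is a summary.

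Our units are $G=c=1$. Series in the amplitude $\lambda$ are written $Q=\sum_n\lambda^nQ_n$, without factorials.

\section{Vacuum Einstein equations in the double-null gauge}
\label{sec:review}

Write the Schwarzschild metric of mass $M$ as $g_0=-4\Omega_0^2\,du\,dv+r^2\go$, where $\go$ is the metric of the unit sphere and $u,v$ increase to the future. We consider two kinds of regions.
\begin{itemize}
\item A \emph{block} is any compact rectangle $\cM=[0,u_1]\times[0,v_1]\times S^2$ of the Kruskal manifold, in regular null coordinates.
\item A \emph{strip} is a region $\cM=[0,u_1]\times[0,\infty)\times S^2$ of the exterior, with $\Omega_0^2=\partial_vr=-\partial_ur=f:=1-2M/r$.
\end{itemize}
Neither $u_1$ nor $v_1$ is assumed small. The initial cones are $\cN=\{u=0\}$ and $\ul\cN=\{v=0\}$. The physical metric is
\begin{equation}
\label{eq:metric}
g=-4\Omega^2du\,dv+\gamma_{pq}(dx^p-b^pdv)(dx^q-b^qdv),
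\end{equation}
where $x^p$ are the angles, and it is normalized by
\begin{equation}
\label{eq:normal}
\Omega=\Omega_0\ \text{ on }\cN\cup\ul\cN,\qquad b=0\ \text{ on }\cN .
\end{equation}
On a block, any small perturbation of $g_0$ can be brought to this form. Once the corner sphere $\cN\cap\ul\cN$, its angles and its null normals are chosen, the geometry fixes the coordinates.

The remaining formulas of this section are standard~\cite{Chr,DHR}. We write $\nabla$ and $K$ for the connection and Gauss curvature of $\gamma$, move indices with $\gamma$, and put $D=\partial_v+\pounds_b$. The connection coefficients are defined by
\begin{equation}
\label{eq:defs}
\begin{gathered}
D\gamma=2\gamma X,\qquad \partial_u\gamma=2\gamma\ul X,\qquad
D\Omega=\omega\Omega,\qquad \partial_u\Omega=\ul\omega\,\Omega,\\
\partial_ub=2\Omega^2(\eta-\ul\eta),\qquad \eta+\ul\eta=2\nabla\ln\Omega .
\end{gathered}
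\end{equation}
The mixed tensors $X,\ul X$ have traces $\theta,\ul\theta$ and trace-free parts $\hat X,\hat{\ul X}$. With $e_3=\Omega^{-1}\partial_u$ and $e_4=\Omega^{-1}(\partial_v+b)$, the usual null components of the curvature are
\[
\Psi_0=\alpha,\quad\Psi_1=\beta,\quad\Psi_2=(\rho,\sigma),\quad\Psi_3=\ul\beta,\quad\Psi_4=\ul\alpha .
\]
Here $\alpha_{pq}=R_{p4q4}$ and $\ul\alpha_{pq}=R_{p3q3}$ are trace-free. On the background, $X$ and $\ul X$ are multiples of the identity, $b=\eta=\ul\eta=0$, and the only curvature is $\rho=-2M/r^3$.

A vacuum metric satisfies the transport equations
\begin{equation}
\label{eq:transport}
\begin{gathered}
DX=2\omega X-X^2-\Omega^2\alpha,\qquad D\eta=X\cdot\ul\eta-\Omega\beta,\\
D\ul\omega=\Omega^2(2\eta\cdot\ul\eta-|\eta|^2-\rho),
\end{gathered}
\end{equation}
the cross-focusing equation
\begin{equation}
\label{eq:cross}
D(\gamma\ul X)_{pq}=\Omega^2\bigl(2\nabla_{(p}\ul\eta_{q)}+2\ul\eta_p\ul\eta_q+\rho\gamma_{pq}\bigr)+\tfrac12(X\ul X+\ul XX)_{pq},
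\end{equation}
and the Gauss--Codazzi--Ricci equations
\begin{equation}
\label{eq:gauss}
\begin{gathered}
\Omega\beta=\nabla\theta-\dv X+X\cdot\ul\eta-\theta\ul\eta,\\
\Omega^2\rho=-\Omega^2K-\tfrac14\theta\ul\theta+\tfrac12\tr(\hat X\hat{\ul X}),\qquad
\Omega^2\sigma=\Omega^2\curl\eta+\tfrac12\hat X\wedge\hat{\ul X}.
\end{gathered}
\end{equation}
Each equation has a conjugate, obtained by exchanging $D$ with $\partial_u$ and plain with underlined quantities, where $\beta\to-\ul\beta$ and $\sigma\to-\sigma$. A reference to an equation includes its conjugate. Conversely, keep only the trace of the first equation in (\ref{eq:transport}) and eliminate $\beta,\ul\beta,\rho$ by (\ref{eq:gauss}). Then (\ref{eq:transport}) and (\ref{eq:cross}) are equivalent to $R_{ab}=0$.

The Bianchi equations form four pairs, $j=0,\dots,3$:
\begin{align}
\Omega\nabla_3\Psi_j&+\tfrac{j+1}2\ul\theta\Psi_j+(2-j)\ul\omega\Psi_j\nonumber\\
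&=\Omega\cD_j\Psi_{j+1}+\Omega(\eta,\ul\eta)*\Psi_{j+1}+\hat X*\Psi_{j+2},\label{eq:B3}\\
\Omega\nabla_4\Psi_{j+1}&+\tfrac{4-j}2\theta\Psi_{j+1}+(j-1)\omega\Psi_{j+1}\nonumber\\
&=-c_j\Omega\cD_j^*\Psi_j+\Omega(\eta,\ul\eta)*\Psi_j+\hat{\ul X}*\Psi_{j-1}.\label{eq:B4}
\end{align}
The operators $\Omega\nabla_3$ and $\Omega\nabla_4$ are $\partial_u$ and $D$ minus the action of $\ul X$ and $X$ on each index. The symbol $*$ denotes numerical combinations of products formed with $\gamma$, its inverse and its area form, and $\Psi_{-1}=\Psi_5=0$. The angular operators are
\begin{gather*}
(\cD_0\beta)_{pq}=2\nabla_{(p}\beta_{q)}-\gamma_{pq}\dv\beta,\qquad
\cD_1(\rho,\sigma)=\nabla\rho+{}^\star\nabla\sigma,\\
\cD_2\ul\beta=-(\dv\ul\beta,\curl\ul\beta),\qquad \cD_3\ul\alpha=-\dv\ul\alpha .
\end{gather*}
Their $L^2$ adjoints are $\cD_j^*$, and $(c_0,\dots,c_3)=(\frac12,1,1,2)$. For $j=0$, the right-hand side of (\ref{eq:B4}) is exactly $\Omega(\dv\alpha+\eta\cdot\alpha)$.

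\section{Order-by-order perturbations on the Schwarzschild background spacetime}
\label{sec:orders}

We use the free data of Sachs~\cite{Sachs}. Write $\gamma=\Phi^2\go\,e^{H}$ on $\cN$ and $\gamma=\Phi^2\go\,e^{\ul H}$ on $\ul\cN$, where $H$ and $\ul H$ are symmetric and trace-free with respect to $\go$ and agree at the corner. The \emph{data} $\psi$ consist of the smooth tensors $H,\ul H$ and the smooth corner values of
\[
\Phi-r,\qquad \partial_u(\Phi-r),\qquad\partial_v(\Phi-r),\qquad\eta .
\]
The $l=0,1$ parts of the corner values contain the initial mass, angular momentum and dipole. On a strip we fix some $v_1$ and require $\partial_vH=0$ for $v\ge v_1$.

On the cones we have $\ul\eta=-\eta$. The equations $R_{vv}=R_{vp}=0$ on $\cN$ are
\begin{equation}
\label{eq:constraints}
\begin{gathered}
\partial_v^2\Phi-2\omega_0\partial_v\Phi+\tfrac18\tr\bigl[(e^{-H}\partial_ve^H)^2\bigr]\Phi=0,\\
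\partial_v(\Phi^2\eta)=\Phi^2(\dv X-\nabla\theta),
\end{gathered}
\end{equation}
and their conjugates are $R_{uu}=R_{up}=0$ on $\ul\cN$.

\begin{proposition}
\label{prop:formal}
If $\psi$ has finitely many multipoles, there is a unique formal vacuum metric $\sum_n\lambda^ng_n[\psi]$ of the form (\ref{eq:metric}), (\ref{eq:normal}) with data $\lambda\psi$. Each $g_n$ is a homogeneous polynomial of degree $n$ in $\psi$. It commutes with rotations and is $C^\infty$-continuous on data with $l\le L$, for every $L$. Uniqueness holds for arbitrary smooth data.
\end{proposition}

\begin{proof}
Equations (\ref{eq:normal}) and (\ref{eq:constraints}) determine the expansions of $\gamma$ and $\Omega$ on both cones, and those of $b$ and $\partial_ub=4\Omega^2\eta$ on $\cN$. Suppose that the orders below $n$ have been constructed, so that $R_{ab}=\lambda^nE_{ab}+O(\lambda^{n+1})$.

The six equations $E_{pq}=E_{uv}=E_{up}=0$ are equivalent to the $n$th-order parts of the equations for $\partial_u(\gamma X)$, $\partial_u\omega$ and $\partial_u\ul\eta$, with the curvature eliminated. For $y=(\gamma_n,\Omega_n)$ they read
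\begin{equation}
\label{eq:goursat}
\begin{aligned}
\partial_u\partial_vy&=\ell(y,\partial_uy,\partial_vy,b_n,\partial_ub_n)+S,\\
\partial_u^2b_n&=\ell'(y,\partial_uy,b_n,\partial_ub_n)+S'.
\end{aligned}
\end{equation}
Here $\ell,\ell'$ are linear, rotationally invariant angular operators. The sources $S,S'$ are built from the lower orders and have finitely many multipoles. For each multipole, including $l=0,1$, this is a linear Goursat problem in two variables with smooth coefficients. Its Volterra integral form has a unique smooth solution, which depends continuously on the data and sources.

Now $E_{ab}$ is trace-free, and the contracted Bianchi identity at order $n$ becomes
\[
\partial_v(r^2E_{uu})=0,\qquad\partial_u(r^2E_{vp})=0,\qquad
\partial_u(r^2E_{vv})=2\Omega_0^2\mathring\nabla^pE_{vp}.
\]
By (\ref{eq:constraints}), $E_{uu}$ vanishes on $\ul\cN$, and $E_{vp}$ and $E_{vv}$ vanish on $\cN$. Hence $E_{ab}=0$. The construction is polynomial in $\psi$ and commutes with rotations.

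Finally, consider two formal solutions with the same data. At the first order where they differ, each multipole of the difference solves the homogeneous problem (\ref{eq:goursat}) with zero data, and so vanishes.
\end{proof}

For the estimates we use the first-order equations, which the formal metric also satisfies. Let $\Gamma$ denote the deviations from their background values of
\[
\Omega,\ \gamma,\ \gamma^{-1},\ \text{the area form},\ b,\ \ul X,\ \ul\eta,\ \omega
\qquad\text{and}\qquad X,\ \eta,\ \ul\omega .
\]
We propagate the first group with its $u$-equations and the second with its $v$-equations, taken from (\ref{eq:defs}) and (\ref{eq:transport}). Let $\Psi$ denote the deviations of the $\Psi_j$, and put $W=(\Gamma,\Psi)$. We take components in frames orthonormal for $r^2\go$ and regard them as tensors on the unit sphere.

On a block, put $\bar v=v$. On a strip, put $\bar v=v/(1+v)$ and include in the definition of $W$ a factor $r^p$, with the following \emph{weights}:
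\begin{equation}
\label{eq:weights}
\begin{array}{c|c|c|c|c|c}
\text{deviation of}&\Omega,\gamma,\gamma^{-1},\text{area form},\ul\omega&b,\ul X,\eta&X,\ul\eta&\omega&\Psi_j\\ \hline
p&0&1&2&3&5-j
\end{array}
\end{equation}
Future null infinity is then $\bar v=1$. From now on $C$ denotes constants that depend only on $\cM$ and $v_1$.

\begin{lemma}
\label{lem:structure}
Each component of $\Gamma$ satisfies an equation $\partial_u\Gamma=F$ or $\partial_{\bar v}\Gamma=F$, and
\begin{equation}
\label{eq:pairs}
\partial_u\Psi_j=a\,\mathring\cD_j\Psi_{j+1}+G_j,\qquad
\partial_{\bar v}\Psi_{j+1}=-a_j\mathring\cD_j^*\Psi_j+G_j' .
\end{equation}
In the displayed terms, $\Psi_0$ and $\Psi_4$ stand for their $\go$-trace-free parts. Their $\go$-traces are quadratic, of the form $\Gamma\cdot\Psi_0$ and $\Gamma\cdot\Psi_4$. Moreover:
\begin{enumerate}
\item[(i)] $a$ and $a_j$ are functions of $(u,\bar v)$ between two positive constants, and $\partial_{\bar v}a$ and $\partial_ua_j$ are bounded.
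\item[(ii)] $F,G_j,G_j'$ are rotationally invariant polynomials in $W,\mathring\nabla W$ without constant term. Their coefficients are bounded functions of $(u,\bar v)$.
\item[(iii)] Every monomial has at most one curvature factor and at most one derivative. The linear monomials have no derivative.
\item[(iv)] A monomial of $F$ with a curvature factor has no derivative. That factor is not $\Psi_0$ in a $u$-equation, and not $\Psi_4$ in a $\bar v$-equation.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtract the background from (\ref{eq:defs}), (\ref{eq:transport}), (\ref{eq:B3}) and (\ref{eq:B4}), and express $\nabla$ through $\mathring\nabla$ and $\gamma^{-1}\mathring\nabla\gamma$. Angular derivatives arise only from $\pounds_b$, $\cD_j$ and $\cD_j^*$.

In the equations we have selected, $\pounds_b$ acts on $X,\eta,\ul\omega$ and the curvature. Their background values are zero, scalars constant on the spheres, or such scalars times the identity, and $\pounds_b$ annihilates all of these. Hence the $\pounds_b$ terms are nonlinear. The terms with $\mathring\nabla\gamma$ multiply $\alpha,\beta,\ul\beta$ or $\ul\alpha$, so they are nonlinear too. The statement about traces follows from $\go^{pq}\alpha_{pq}=(\go^{pq}-\gamma^{pq})\alpha_{pq}$ and its conjugate. We project the equations for $\alpha,\ul\alpha$ onto their trace-free parts and put the gradients of the traces into $G_j,G'_j$. This proves the lemma on a block, with $a=\Omega_0/r$ and $a_j=c_ja$.

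On a strip, $r$ is comparable to $1+v$, and it remains to count weights. An angular derivative adds $1$ to the weight, and $\pounds_b$ adds $2$. The background values of $X,\ul X$ have weight $1$, those of $\omega,\ul\omega$ have weight $2$, and that of $\rho$ has weight $3$.

In the $u$-equation for a quantity of weight $p$, we need every term to have weight at least $p$. This is clear for the quantities of weight $0$. The smallest weights in the equations for $b,\ul X,\ul\eta,\omega$ are $1,1,2,3$, respectively, and the smallest weight in (\ref{eq:B3}) is $5-j$.

The $v$-equation for a quantity $Q$ of weight $p$ must express $\partial_vQ+p(f/r)Q$ by terms of weight at least $p+2$. For the deviations $X'=X-X_0$ and $\omega'=\omega-\omega_0$ we find
\[
\partial_vX'+2(f/r)X'=2\omega'X_0+2\omega X'-X'^2-\Omega^2\alpha-\pounds_bX',
\]
with weights at least $4$ on the right. For $\eta$, the orthonormal frame produces the term $(f/r)\eta$, and the other terms have weight at least $3$. For $\ul\omega$, all terms have weight at least $2$. In (\ref{eq:B4}) we have $\frac{4-j}2\theta_0=(4-j)f/r$, and the other terms have weight at least $6-j$. Finally, $a=\Omega_0$ and $a_j=c_j\Omega_0(1+v)^2/r^2$ satisfy (i).
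\end{proof}

Let $\mathbf L^2$ be the Casimir operator of the rotations. For tensors on the unit sphere put $|Q|_2=\|(1+\mathbf L^2)Q\|_{L^2}$, which is equivalent to the $H^2$ norm. Then
\begin{equation}
\label{eq:algebra}
|Q\otimes Q'|_2\le C|Q|_2|Q'|_2,\qquad
|\mathring\nabla Q|_2\le C(1+k)|Q|_2\quad\text{if $Q$ has only $l\le k$}.
\end{equation}
Let $\|\psi\|$ be the sum of the norms of $H$ in $C^2([0,v_1];H^5)$, of $\ul H$ in $C^2([0,u_1];H^5)$, and of the corner values in $H^5$. We use the same symbol for a homogeneous polynomial and its symmetric multilinear form.

\begin{lemma}
\label{lem:data}
Let $I$ denote the initial values for the system of Lemma~\ref{lem:structure}, taken on $\cN$ for the $u$-equations and on $\ul\cN$ for the $\bar v$-equations. Then
\[
\sup|I_n(\phi_1,\dots,\phi_n)|_2\le C^n\|\phi_1\|\cdots\|\phi_n\| .
\]
\end{lemma}

\begin{proof}
On $\cN$ we obtain $\Phi$, $\eta$ and $\ul X$, in this order, from (\ref{eq:constraints}) and (\ref{eq:cross}) with $\rho$ eliminated. These are linear ordinary differential equations in $H^5$, $H^4$ and $H^3$. Equations (\ref{eq:transport}) and (\ref{eq:gauss}) then give $\Psi_j\in H^{5-j}$ for $j\le3$. The conjugate procedure applies on $\ul\cN$. These Sobolev spaces are algebras, so on finite cones $I$ is a bounded holomorphic function of complex data in a small ball $\|\psi\|<C^{-1}$.

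On a strip we must also consider $\cN\cap\{v\ge v_1\}$. There $\hat X=\alpha=0$ and $\Phi=(1+A)r+A'$, where $A,A'$ are small and independent of $v$. Hence $X-X_0=O(r^{-2})$, and (\ref{eq:constraints}) gives $\ul\eta=O(r^{-2})$ in orthonormal components. The trace and the trace-free part of (\ref{eq:cross}) give
\[
\partial_v(\Phi^2\ul\theta)=2\Omega^2\Phi^2(\dv\ul\eta+|\ul\eta|^2-K)=O(1),\qquad
\partial_v(\Phi\hat{\ul X})=O(r^{-2}),
\]
so $\ul X=O(r^{-1})$. Integrating (\ref{eq:B4}) for $j=0,1,2$ in turn shows that $r^{4-j}\Psi_{j+1}$ is bounded in $H^{4-j}$. These bounds are uniform on the complex ball, and they are the ones required by (\ref{eq:weights}).

The formal solution satisfies the same ordinary differential equations, so $I_n$ is the $n$th Taylor coefficient of $I$. Cauchy's estimate and polarization, which costs a factor $n^n/n!\le e^n$, complete the proof.
\end{proof}

\section{Summation of the higher-order perturbations}
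\label{sec:sum}

Decompose the data into multipoles, $\psi=\sum_l\psi_l$, and define
\[
\|\psi\|_\delta=\sum_{l\ge0}e^{\delta l}\|\psi_l\| .
\]
Finiteness of this norm for some $\delta>0$ is what we mean by analyticity in the angles. It is automatic if there are finitely many multipoles, whatever the smooth dependence on $u$ and $v$.

\begin{theorem}
\label{thm:main}
For every block or strip $\cM$ there is a constant $C_*$ with the following property. Let $0<\delta\le1$, let $\psi$ be smooth real data with $0<\|\psi\|_\delta<\infty$, and put
\[
\lambda_*=\frac{\delta}{C_*\|\psi\|_\delta}.
\]
Then the formal vacuum metric with data $\lambda\psi$ exists, and for $|\lambda|<\lambda_*$ it converges with all derivatives on compact subsets of $\cM$. For real $\lambda$ in this range, its sum is a smooth Lorentzian vacuum metric on all of $\cM$ with data $\lambda\psi$. The truncation error obeys
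\begin{equation}
\label{eq:error}
\sup_{\cM}\Bigl|\Gamma-\sum_{n=1}^N\lambda^n\Gamma_n\Bigr|_2\le\delta\,(|\lambda|/\lambda_*)^{N+1}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a second grading.} Replace the data by $\lambda\sum_lz^l\psi_l$ and expand
\[
W=\sum_{n\ge1,\,k\ge0}\lambda^nz^kW_{n,k},\qquad
W_{n,k}=\sum_{l_1+\dots+l_n=k}W_n(\psi_{l_1},\dots,\psi_{l_n}).
\]
Each coefficient is defined by Proposition~\ref{prop:formal}, and all the equations hold as formal series in $(\lambda,z)$. By addition of angular momenta, $W_{n,k}$ contains only multipoles $l\le k$.

Let $\tau=u+\bar v$, let $\tau_1$ be its supremum on $\cM$, and put
\[
\kappa=\kappa_{n,k}=\kappa_0n+\frac{\delta k}{2\tau_1},
\]
where $\kappa_0\ge1$ is chosen below. This exponent is additive in $(n,k)$, and
\begin{equation}
\label{eq:gain}
(1+k)/\kappa_{n,k}\le C/\delta .
\end{equation}
For $W_{n,k}=(\Gamma,\Psi)$ define
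\begin{align*}
\mathcal F&=\sum_{j\le3}\sup_u\bigl\|e^{-\kappa\tau}|\Psi_j|_2\bigr\|_{L^2(d\bar v)}
+\sum_{j\ge1}\sup_{\bar v}\bigl\|e^{-\kappa\tau}|\Psi_j|_2\bigr\|_{L^2(du)},\\
\mathcal R&=\bigl\|e^{-\kappa\tau}|\Psi|_2\bigr\|_{L^2(du\,d\bar v)}+\kappa^{-1/2}\mathcal F,\qquad
w_{n,k}=\sup e^{-\kappa\tau}|\Gamma|_2+\mathcal R .
\end{align*}
On a strip we first restrict to $\bar v\le\bar v_1<1$, so that these numbers are finite. No constant will depend on $\bar v_1$.

Let $d$ be the largest degree of the polynomials in Lemma~\ref{lem:structure}. With $w=\sum w_{n,k}\lambda^nz^k$, let $q_{n,k}$ be the coefficient of $\lambda^nz^k$ in $w^2+\dots+w^d$. It involves only orders below $n$. Put $i_{n,k}=\sup|I_{n,k}|_2$.

\emph{Step 2: the recursion.} We show that
\begin{equation}
\label{eq:recursion}
w_{n,k}\le C\,i_{n,k}+\frac C\delta\,q_{n,k}.
\end{equation}
Fix $(n,k)$ and omit these indices. The Casimir operator commutes with $\mathring\cD_j$. Therefore the principal angular terms of (\ref{eq:pairs}) cancel in
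\[
\partial_u\bigl(a_je^{-2\kappa\tau}|\Psi_j|_2^2\bigr)
+\partial_{\bar v}\bigl(ae^{-2\kappa\tau}|\Psi_{j+1}|_2^2\bigr)
+2\kappa e^{-2\kappa\tau}\bigl(a_j|\Psi_j|_2^2+a|\Psi_{j+1}|_2^2\bigr).
\]
By (i), this expression is at most
\[
Ce^{-2\kappa\tau}\bigl(|\Psi_j|_2+|\Psi_{j+1}|_2\bigr)\bigl(|\Psi|_2+|G_j|_2+|G_j'|_2\bigr).
\]
In each monomial of $G_j,G_j'$, estimate the curvature factor, if there is one, in $L^2(du\,d\bar v)$ and the other factors in the supremum norm. The exponential weights multiply exactly, because $\kappa$ is additive. By (ii), (iii) and (\ref{eq:algebra}), the weighted $L^2$ norms of $G_j,G_j'$ are at most $C(w+(1+k)q)$.

Now integrate over rectangles $[0,u]\times[0,\bar v]$, apply Young's inequality, and sum over $j$. This gives
\begin{equation}
\label{eq:curvest}
\mathcal R\le C\Bigl(i+\frac{w+(1+k)q}{\kappa}+q\Bigr).
\end{equation}
The last term accounts for the traces of $\Psi_0$ and $\Psi_4$. For their contribution to $\kappa^{-1/2}\mathcal F$ we used that the exponent $\kappa'$ of any factor is at most $\kappa$, so that $\kappa^{-1/2}\le\kappa'^{-1/2}$.

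For a transport equation $\partial_{\bar v}\Gamma=F^{(1)}+F^{(2)}$, integration and the Cauchy--Schwarz inequality give
\[
\sup e^{-\kappa\tau}|\Gamma|_2\le i+\kappa^{-1}\sup e^{-\kappa\tau}|F^{(1)}|_2
+\kappa^{-1/2}\sup_u\bigl\|e^{-\kappa\tau}|F^{(2)}|_2\bigr\|_{L^2(d\bar v)} .
\]
The same holds with $u$ and $\bar v$ exchanged. Take for $F^{(2)}$ the monomials that contain curvature. By (iv), they have no derivative and their curvature factor is controlled by $\mathcal F$. Hence
\begin{equation}
\label{eq:connest}
\sup e^{-\kappa\tau}|\Gamma|_2\le C\Bigl(i+\frac{w+(1+k)q}{\kappa}+\mathcal R+q\Bigr).
\end{equation}
Insert (\ref{eq:curvest}) into (\ref{eq:connest}) and add the two inequalities. The constants are independent of $n,k,\delta,\kappa_0$. Since $\kappa\ge\kappa_0$, we can fix $\kappa_0$ so large that the term $Cw/\kappa$ is absorbed on the left. Then (\ref{eq:gain}) yields (\ref{eq:recursion}).

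\emph{Step 3: summation.} By Lemma~\ref{lem:data}, $\sum_ke^{\delta k}i_{n,k}\le(C\|\psi\|_\delta)^n$. Let $C\ge1$ serve both here and in (\ref{eq:recursion}). For $0<c\le1/(16C^3)$ define
\[
s_N=\sum_{n\le N}\sum_k\bigl(c\delta/\|\psi\|_\delta\bigr)^ne^{\delta k}w_{n,k}.
\]
Then $s_0=0$ and
\[
s_{N+1}\le2C^2c\delta+\frac C\delta\,(s_N^2+\dots+s_N^d).
\]
Induction gives $s_N\le4C^2c\delta$ for all $N$. Removing the weight $e^{-\kappa\tau}$ costs at most $e^{\kappa_0\tau_1n}e^{\delta k/2}$. With $C_*=e^{\kappa_0\tau_1}/c$ we obtain
\begin{equation}
\label{eq:sum}
\sum_{n,k}\lambda_*^n\,e^{\delta k/2}\,\bigl(e^{\kappa_{n,k}\tau_1}w_{n,k}\bigr)\le4C^2c\,\delta\le\delta .
\end{equation}
Set $z=1$. For $|\lambda|\le\lambda_*$, the series for $\Gamma$ converges uniformly on $\cM$ with all angular derivatives, and (\ref{eq:error}) holds. We fix $c$ so small that $\Omega$ and $\gamma$ stay close to their background values. The sum has the prescribed data. It also satisfies the form of $R_{ab}=0$ stated after (\ref{eq:gauss}), because the integrated equations pass to the limit.

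\emph{Step 4: smoothness for real $\lambda$.} We may now restrict to a block. After elimination of $\beta,\ul\beta,\rho$, Eqs.~(\ref{eq:defs})--(\ref{eq:cross}) express the $u$- and $v$-derivatives of $\Gamma$ through $\Gamma$ and its angular derivatives. The only exceptions are $\partial_v(X,\omega,b)$ and $\partial_u(\ul X,\ul\omega)$.

Suppose that all derivatives of $\Gamma$ of order at most $j$ in $(u,v)$, and of any angular order, are continuous. Then the same holds at order $j+1$, except possibly for $\partial_v^{j+1}(X,\omega,b)$ and $\partial_u^{j+1}(\ul X,\ul\omega)$.

The conjugate of (\ref{eq:cross}) is a linear ordinary differential equation in $u$ for $X$. Its coefficients involve only $\Omega,\gamma,\eta,\ul X$ and their angular derivatives, which have $j+1$ derivatives in $v$, and its initial values are smooth. So $X$ has $j+1$ derivatives in $v$. The $u$-equations for $\omega$ and $b$ then give the same for these. In the same way, (\ref{eq:cross}) and then the equation for $D\ul\omega$ give $j+1$ derivatives in $u$ for $\ul X$ and $\ul\omega$. They are linear transport equations along the real vector field $\partial_v+b$, which has that regularity. By induction, the sum $g_\lambda$ is bounded in every $C^N$, uniformly for real $|\lambda|\le\lambda_*$.

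\emph{Step 5: convergence of the derivatives.} Extend the components of $g_\lambda$ from the block to $T^2\times S^2$ by a linear operator that is bounded in every $C^N$~\cite{Seeley}. Expand them in orthonormal eigenfunctions of the Laplacian, ordered by eigenvalue. The $j$th coefficient is holomorphic and uniformly bounded for $|\lambda|<\lambda_*$. By Step 4, it is $O(j^{-N})$ on the real diameter for every $N$.

The two-constants theorem~\cite{Ransford} then bounds it by $O(j^{-\varpi N})$ on any smaller concentric disc, where $\varpi>0$ depends only on the ratio of the radii. Since $N$ is arbitrary, $g_\lambda$ is bounded in every $C^N$ on that disc. By Cauchy's estimates, its Taylor coefficients are smooth and its Taylor series converges in $C^\infty$. This series is a formal vacuum metric with data $\lambda\psi$, and it is the only one by Proposition~\ref{prop:formal}.
\end{proof}

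By projection, the $l=0,1$ parts of the metric series converge, for all azimuthal numbers. We next give the corresponding charges with their nonlinear terms written out.

Let $dA$ be the area element of $\gamma$, let $4\pi R^2=\oint dA$, and let $\langle\cdot\rangle$ be the mean over a sphere. Put $B=\Omega^{-1}\beta$, without rescaling, and let $Z$ be one of the six $l=1$ vector harmonics of the unit sphere. Define
\begin{equation}
\label{eq:charges}
m=\frac R2\Bigl(1+\frac1{16\pi}\oint\Omega^{-2}\theta\ul\theta\,dA\Bigr),\qquad
P[Z]=\frac{r^3}{8\pi}\oint B_pZ^p\,d\mathring A .
\end{equation}
The first is the Hawking mass, with $m_0=M$. For a rotation $Z$, Eq.~(\ref{eq:gauss}) shows that at first order $P[Z]$ is the angular momentum $\frac1{8\pi}\oint\eta_pZ^pdA$ times $\partial_vr/\Omega_0^2$. This factor equals $1$ on a strip. For a gradient $Z$, $P[Z]$ is the even-parity dipole moment of $\Psi_1$.

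These charges obey the balance laws
\begin{align}
\partial_um&=\frac R{32\pi}\oint\Bigl[2\ul\theta|\eta|^2-\Omega^{-2}\theta\tr\hat{\ul X}^2
-2(\ul\theta-\langle\ul\theta\rangle)(\mu-\langle\mu\rangle)\Bigr]dA,\label{eq:mlaw}\\
\partial_vP[Z]&=\frac{r^3}{8\pi}\oint Z^p\Bigl[\dv\alpha+\eta\cdot\alpha+\hat X\cdot B-\pounds_bB-\tfrac32(\theta-\theta_0)B\Bigr]_pd\mathring A,\label{eq:Plaw}
\end{align}
where $\mu=K+\frac14\Omega^{-2}\theta\ul\theta-\dv\eta$. The second law is (\ref{eq:B4}) for $j=0$. The first is the familiar variation of the Hawking mass. It follows from $\partial_udA=\ul\theta\,dA$, from $\oint\mu\,dA=8\pi m/R$, and from
\begin{gather*}
\partial_u\theta=-\theta\ul\theta+2\Omega^2(\dv\eta+|\eta|^2-K),\\
\partial_u(\Omega^{-2}\ul\theta)=-\Omega^{-2}\bigl(\tfrac12\ul\theta^2+\tr\hat{\ul X}^2\bigr).
\end{gather*}

\begin{corollary}
\label{cor:low}
The coefficients $m_n$ and $P_n[Z]$ are their initial values plus the integrals of the $n$th-order parts of (\ref{eq:mlaw}) and (\ref{eq:Plaw}), which contain only orders below $n$. Under the assumptions of Theorem~\ref{thm:main}, the series $\sum\lambda^nm_n$ and $\sum\lambda^nP_n[Z]$ converge for $|\lambda|<\lambda_*$, uniformly on $\cM$, to the charges of the exact solution. On a strip they also converge on future null infinity. So does the series for the waveform $\lim_{v\to\infty}r\ul\alpha$, in $L^2([0,u_1]\times S^2)$.
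\end{corollary}

\begin{proof}
Every term of (\ref{eq:mlaw}) has two factors that vanish on the background. The same is true in (\ref{eq:Plaw}), except for the round divergence of $\alpha_n$. The trace-free part of $\alpha_n$ does not contribute, because $Z$ is a conformal Killing field of $\go$. Its trace is built from lower orders.

On a block, the convergence follows from Theorem~\ref{thm:main}. On a strip, note that for $|\lambda|<\lambda_*$ the bound (\ref{eq:sum}) absorbs any power of $n$ and $k$. It therefore controls the series for the fluxes $\mathcal F$, with any number of angular derivatives. Integrating the $\bar v$-equations (\ref{eq:pairs}), we see that the series for the rescaled $\Psi_1,\Psi_2,\Psi_3$ converge uniformly and extend continuously to $\bar v=1$. The same holds for $\Psi_4$, with values in $L^2(du)$.

The rescaled $\Omega,\gamma,X,\ul X$ also extend to $\bar v=1$, because their $v$-equations (\ref{eq:defs})--(\ref{eq:cross}) obey the weight rule in the proof of Lemma~\ref{lem:structure}. Finally, (\ref{eq:gauss}) and the Gauss--Bonnet theorem give
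\[
m=\frac R{8\pi}\oint\bigl[-\rho+\tfrac12\Omega^{-2}\tr(\hat X\hat{\ul X})\bigr]dA .
\]
When this formula and that for $P[Z]$ are written in the rescaled variables, all powers of $r$ cancel. Both charges are thus holomorphic in $\lambda$ and bounded on each smaller disc, uniformly up to $\bar v=1$. Cauchy's estimates finish the proof.
\end{proof}

\section{Divergence in the Regge--Wheeler gauge}
\label{sec:div}

If a gauge lets the light cones move with $\lambda$, the perturbation series has to expand a displaced wave profile in its derivatives. One then expects divergence for non-analytic profiles. We now prove this.

Fix a block, an open subset $O$ of its interior, and $L\ge2$. Let $\mathcal S_L$ be the Fr\'echet space of smooth real data with $l\le L$. Theorem~\ref{thm:main} applies to all such data. A \emph{gauge prescription} is a sequence of continuous homogeneous polynomials $\xi_n$, of degree $n$, from $\mathcal S_L$ to smooth vector fields on $O$. The formal diffeomorphism with generators $\xi_n[\psi]$~\cite{SB} turns $\sum\lambda^ng_n[\psi]$ into a formal vacuum metric $\sum\lambda^n\tilde g_n[\psi]$. The $\tilde g_n$ are again continuous homogeneous polynomials.

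\begin{theorem}
\label{thm:div}
Suppose that for some $\psi_*\in\mathcal S_L$ the component $\tilde g_1[\psi_*]_{uu}$ is nonzero on a dense subset of $O$. Then, for a residual set of $\psi\in\mathcal S_L$, the series $\sum\lambda^n\tilde g_n[\psi](x)$ has radius of convergence zero at a residual set of points $x\in O$. The hypothesis holds for every prescription that puts the linear $l=2$ perturbations into the Regge--Wheeler gauge.
\end{theorem}

For $l\ge2$, the standard gauge-invariant variables~\cite{GS,N2021a} equal the metric components in the Regge--Wheeler gauge. The theorem therefore applies to the series built from them, whatever continuous prescription is chosen for $l=0,1$.

\begin{proof}
In the Regge--Wheeler gauge, the static quadrupole solution~\cite{TP} is
\[
-r^2Y_{20}\bigl[2(\partial_ur)^2du^2+2(\partial_vr)^2dv^2+(r^2-2M^2)\go\bigr].
\]
Its $uu$ component is nonzero on a dense set. The linear gauge transformation to (\ref{eq:metric}), (\ref{eq:normal}) is found by integrations in $u$ and $v$ that preserve $l$. This solution thus comes from some $\psi_*\in\mathcal S_2$, which proves the last assertion.

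\emph{Step 1: reduction to a uniform bound.} For a closed coordinate ball $\mathcal B\subset O$ and an integer $j$, consider the closed set of all $\psi$ with $\sup_{\mathcal B}|\tilde g_n[\psi]|\le j\,n!$ for every $n$. It suffices to show that this set has empty interior. Indeed, let $\mathcal B$ run through a countable base. The data outside all these sets are then residual. For such data, each closed set $\{x:|\tilde g_n[\psi](x)|\le j\,n!\text{ for all }n\}$ has empty interior, and these sets cover the points where the radius of convergence is positive.

Suppose that there is an interior point. The $n$th finite differences of $\tilde g_n$ at that point recover its multilinear form. Hence there is an $s$, \emph{independent of $n$}, such that
\begin{equation}
\label{eq:uniform}
\sup_{\mathcal B}|\tilde g_n(\phi_1,\dots,\phi_n)|\le C_n\|\phi_1\|_{C^s}\cdots\|\phi_n\|_{C^s}.
\end{equation}
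Choose $x_0$ in the interior of $\mathcal B$ with $\tilde g_1[\psi_*]_{uu}(x_0)\ne0$. Take a test function $\chi$ with $\int\chi=1$, and in local coordinates put
\[
e_\nu(x)=\chi\bigl(\nu^{1/2}(x-x_0)\bigr)e^{-i\nu v}.
\]
Let $\mathsf m$ be a complex null vector tangent to the spheres near $x_0$. Let $\mathsf Th$ be the linearization of $\alpha(\mathsf m,\mathsf m)$ at $g_0$ in the direction $h$. This is Teukolsky's gauge-invariant scalar~\cite{Teukolsky}. We write $(\cdot,\cdot)$ for the bilinear pairing in the coordinate measure and $\top$ for transposes. We claim that (\ref{eq:uniform}) implies
\begin{equation}
\label{eq:claim}
|(\mathsf Tg_1[\phi],e_\nu)|\le C_N\nu^{-N}\|\phi\|_{C^s}
\quad\text{for all $N$, all $\phi\in\mathcal S_L$ and large $\nu$}.
\end{equation}

\emph{Step 2: proof of the claim.} Put
\[
\bar g=\sum_n\lambda^n\tilde g_n[\psi_*],\qquad
h=\sum_n\lambda^nh_n,\quad h_n=(n+1)\tilde g_{n+1}(\psi_*,\dots,\psi_*,\phi).
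\]
Then $\sup_{\mathcal B}|h_n|\le C_n\|\phi\|_{C^s}$, and $h$ solves the vacuum equation linearized at $\bar g$:
\[
\mathsf Eh:=\Delta_Lh+\mathsf K\mathsf Bh=0 .
\]
Here $\Delta_L$ is the Lichnerowicz operator, $\mathsf K\xi=\pounds_\xi\bar g$, and $\mathsf Bh$ is the divergence of the trace-reversed $h$. Since $\bar g$ is Ricci-flat, $\Delta_L\mathsf K=-\mathsf K\Box$. By the choice of $x_0$, we have $\bar g^{vv}(x_0)=q\lambda+O(\lambda^2)$ with $q\ne0$.

Set $\nu=\epsilon^{-4}$, $x=x_0+\epsilon^2y$ and $\lambda=t\epsilon$. Define a \emph{packet} to be $e^{-i\nu v}$ times a formal Laurent series in $\epsilon$ whose coefficients are smooth in $y$, supported in $\operatorname{supp}\chi$, and Laurent polynomials in $t$. Our operators act on packets if we expand their coefficients at $x_0$ and let $\partial_a$ act on the series as $\epsilon^{-4}(-i\,\partial_av+\epsilon^2\partial/\partial y^a)$.

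Both $\Delta_L^\top$ and $-\Box^\top$ then have the form $\epsilon^{-7}(qt+O(\epsilon))$, so they are invertible on packets. The leading term of $\epsilon^4\mathsf K^\top$ is $2i$ times the contraction of a symmetric tensor with $dv$, which is surjective. A Neumann series therefore gives a right inverse $\Sigma$ of $\mathsf K^\top$ whose coefficients are polynomial in $t$. Define
\[
T=(1-\Sigma\mathsf K^\top)\mathsf T^\top e_\nu,\qquad U=(\Delta_L^\top)^{-1}T .
\]
The coefficients of $T$ are polynomial in $t$, and $\mathsf K^\top T=0$. The gauge invariance of $\mathsf T$ gives $T|_{t=0}=\mathsf T^\top e_\nu$. From $\Box^\top\mathsf K^\top U=-\mathsf K^\top T=0$ we get $\mathsf K^\top U=0$, and hence $\mathsf E^\top U=T$.

Truncate $T,U$ at order $\epsilon^N$ and $\mathsf E,h$ at order $\lambda^N$, and mark the truncations by a prime. These are actual test fields, operators and tensors, and
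\[
(h',T')=(h',T'-\mathsf E'^\top U')+(\mathsf E'h',U').
\]
For $1\le t\le2$, both terms are at most $C_N\epsilon^{N-N_0}\|\phi\|_{C^s}$, with $N_0$ independent of $N$. For the first term this follows from $\mathsf E^\top U=T$ and Taylor's theorem. For the second, $\mathsf E'h'$ is a finite sum of terms $\lambda^{i+j}\mathsf E_ih_j$ with $i+j\ge N$, and we move the second-order operators $\mathsf E_i$ onto $U'$.

For fixed $\epsilon$ and $\phi$, the left-hand side is a polynomial in $t$ whose degree is bounded in terms of $N$. The bound on $[1,2]$ therefore holds also at $t=0$, with a new $C_N$. There, up to an error of the same size, the left-hand side equals $(h_0,\mathsf T^\top e_\nu)=(\mathsf Tg_1[\phi],e_\nu)$. This proves (\ref{eq:claim}). By linearity it extends to complex $\phi$.

\emph{Step 3: a contradiction.} Let $Y$ be a real trace-free $l=2$ tensor harmonic that does not vanish at the angles of $x_0$. Let $\chi_1(v)$ be a cutoff supported in $v>0$ and equal to $1$ near $v(x_0)$. Take the data $\phi_\nu$ with $H=e^{i\nu v}\chi_1Y$ and all other entries zero, so that $\|\phi_\nu\|_{C^s}=O(\nu^s)$.

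The linear solution vanishes for small $v$ and has $\alpha_1=\mathsf a(u,v)Y$. On $\cN$, Eq.~(\ref{eq:transport}) gives
\[
\mathsf a(0,v)=-\tfrac12\partial_v\bigl(r^2\Omega_0^{-2}\partial_v(e^{i\nu v}\chi_1)\bigr).
\]
The Teukolsky equation~\cite{Teukolsky,DHR} has the form
$\partial_u\partial_v\mathsf a+A_1\partial_u\mathsf a+A_2\partial_v\mathsf a+A_3\mathsf a=0$
with smooth coefficients. Riemann's representation of its solution is
\[
\mathsf a(u,v)=e^{-\int_0^uA_2\,du'}\mathsf a(0,v)+\int_0^v\mathcal K(u,v,v')\,\mathsf a(0,v')\,dv',
\]
with a smooth kernel $\mathcal K$. Integration by parts shows that the integral is $O(\nu)$. Thus $\mathsf a=\nu^2e^{i\nu v}(\mathsf a_0+O(\nu^{-1}))$, where $\mathsf a_0$ is smooth and nonzero at $x_0$.

Since $d^4x=\nu^{-2}d^4y$, the pairing $(\mathsf Tg_1[\phi_\nu],e_\nu)$ tends to the nonzero value of $\mathsf a_0Y(\mathsf m,\mathsf m)$ at $x_0$. This contradicts (\ref{eq:claim}) for $N>s$.
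\end{proof}

\section{Summary}
\label{sec:summary}

We have constructed the vacuum perturbations of the Schwarzschild spacetime at every order, with the $l=0,1$ modes on the same footing as the others. For data analytic in the angles, the double-null series converges to an exact solution, with radius at least $\delta/(C_*\|\psi\|_\delta)$ and the error bound (\ref{eq:error}). In vacuum, this replaces the formal solutions of Ref.~\cite{N2021b} by convergent series. Their mass, angular momentum and dipole follow at each order from (\ref{eq:mlaw}) and (\ref{eq:Plaw}).

Order-by-order gauge invariance does not guarantee convergence. By Theorem~\ref{thm:div} and its counterpart with $u$ and $v$ exchanged, a prescription can converge for generic data with $l\le L$ only if it keeps $du$ and $dv$ null at first order. The Regge--Wheeler gauge does not. This statement concerns the whole metric, not its $l=0,1$ projection alone.

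Our results do not cover the general matter sources allowed in Ref.~\cite{N2021b}. The constant $C_*$ depends on the size of the region, so we obtain no radius of convergence that is uniform for infinite retarded time. The waveform in Corollary~\ref{cor:low} is expanded at fixed $u$, which in general differs from Bondi time.

\begin{thebibliography}{99}
\bibitem{SPW} A.~Spiers, A.~Pound and B.~Wardell, Phys. Rev. D {\bf 110} (2024), 064030.
\bibitem{ChenXie} J.~Chen and Y.-C.~Xie, \emph{Nonlinear response of Schwarzschild black holes at arbitrary perturbative order}, arXiv:2610.27048.
\bibitem{RW} T.~Regge and J.~A.~Wheeler, Phys. Rev. {\bf 108} (1957), 1063.
\bibitem{Zerilli} F.~J.~Zerilli, Phys. Rev. Lett. {\bf 24} (1970), 737.
\bibitem{GS} U.~H.~Gerlach and U.~K.~Sengupta, Phys. Rev. D {\bf 19} (1979), 2268.
\bibitem{Brizuela} D.~Brizuela, J.~M.~Mart\'in-Garc\'ia and G.~A.~Mena Marug\'an, Phys. Rev. D {\bf 76} (2007), 024004.
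\bibitem{Rostworowski} A.~Rostworowski, \emph{Towards a theory of nonlinear gravitational waves}, arXiv:1705.02258.
\bibitem{NT} J.~Neuser and T.~Thiemann, \emph{Quantum field theory of black hole perturbations with backreaction V}, arXiv:2602.08125.
\bibitem{N2021a} K.~Nakamura, Class. Quantum Grav. {\bf 38} (2021), 145010.
\bibitem{N2014} K.~Nakamura, Class. Quantum Grav. {\bf 31} (2014), 135013.
\bibitem{N2021b} K.~Nakamura, \emph{Formal solutions of any-order mass, angular-momentum, dipole perturbations on the Schwarzschild background spacetime}, arXiv:2102.10650.
\bibitem{DS} T.~Damour and B.~Schmidt, J. Math. Phys. {\bf 31} (1990), 2441.
\bibitem{Rendall1} A.~D.~Rendall, Proc. R. Soc. Lond. A {\bf 427} (1990), 221.
\bibitem{Rendall2} A.~D.~Rendall, Class. Quantum Grav. {\bf 7} (1990), 803.
\bibitem{DL} P.~H.~Damgaard and K.~Lee, \emph{The Schwarzschild black hole from perturbation theory to all orders}, arXiv:2403.13216.
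\bibitem{CN} G.~Caciotta and F.~Nicol\`o, arXiv:1103.3538.
\bibitem{Chr} D.~Christodoulou, \emph{The Formation of Black Holes in General Relativity} (EMS, 2009), Chapter~1.
\bibitem{Luk} J.~Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, arXiv:1107.0898.
\bibitem{DHRscat} M.~Dafermos, G.~Holzegel and I.~Rodnianski, \emph{A scattering theory construction of dynamical vacuum black holes}, arXiv:1306.5364.
\bibitem{LiZhu} J.~Li and X.-P.~Zhu, J. Differential Geom. {\bf 110} (2018), 73.
\bibitem{Nirenberg} L.~Nirenberg, J. Differential Geom. {\bf 6} (1972), 561.
\bibitem{LR} J.~Luk and I.~Rodnianski, Comm. Pure Appl. Math. {\bf 68} (2015), 511.
\bibitem{DHR} M.~Dafermos, G.~Holzegel and I.~Rodnianski, Acta Math. {\bf 222} (2019), 1.
\bibitem{Sachs} R.~K.~Sachs, J. Math. Phys. {\bf 3} (1962), 908.
\bibitem{Seeley} R.~T.~Seeley, Proc. Amer. Math. Soc. {\bf 15} (1964), 625.
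\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~4.3.
\bibitem{SB} S.~Sonego and M.~Bruni, Commun. Math. Phys. {\bf 193} (1998), 209.
\bibitem{TP} S.~Taylor and E.~Poisson, Phys. Rev. D {\bf 78} (2008), 084016.
\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. {\bf 185} (1973), 635.
\end{thebibliography}

\end{document}
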